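\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Ct}{\widetilde{C}}

\begin{document}

\title[Genus-$4$ curves without computer searches]
{Howe's bounds for genus-$4$ curves over small finite fields,
without computer searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe bounded the maximum number of points on a genus-$4$ curve over
$\FF_q$ for $22$ prime powers $q<100$, and determined it for $17$ of
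them. His upper bounds rest on large computer searches. We prove the
same upper bounds by hand.
\end{abstract}

\maketitle

\section{Introduction}

Write $N_q(g)$ for the largest number of rational points on a curve of
genus $g$ over $\FF_q$. Serre's form of the Weil bound is
$N_q(g)\le q+1+gm$, where $m=\lfloor2\sqrt q\rfloor$. The amount by
which a curve falls short of this bound is its \emph{defect}. We give
a new proof of the main result of \cite{Howe}.

\begin{theorem}[Howe]\label{T:main}
The numbers $N_q(4)$ have the values, or lie in the ranges, shown in
Table~\textup{\ref{T:results}}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|r|r||r|r||r|r||r|r|}
\hline
$q$&$N_q(4)$&$q$&$N_q(4)$&$q$&$N_q(4)$&$q$&$N_q(4)$\\
\hline
11&33    &31&72      &53&108     &79&148\\
13&38    &37&82      &59&116     &83&152\\
17&46    &41&88      &61&118--119&89&160--162\\
19&48--50&43&92      &67&129     &97&174\\
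23&57    &47&98      &71&134     &  &\\
29&67--68&49&102--106&73&138     &  &\\
\hline
\end{tabular}
\smallskip
\caption{The bounds to be proved.}\label{T:results}
\end{table}

The lower bounds are witnessed by explicit curves, so the difficulty
lies in the upper bounds. Howe restricts the Jacobian with the programs
of \cite{HL}, and then searches through families of curves. One such
family, the double covers of a single elliptic curve, has on the order
of $q^5$ members. He also uses machine classifications of Hermitian
lattices and a reduction theory over $\ZZ[\zeta_5]$. The later method
of \cite{KNRR}, which evaluates Igusa's modular form throughout an
isogeny class, is computational as well.

We replace the searches with symmetry. The Hermitian lattices that occur
have small mass, so they have many automorphisms. Usually they have more
than a genus-$4$ curve can have. Otherwise the curve is so constrained
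that a few $j$-invariants rule it out. Section~\ref{S:jac} lists the
possible Jacobians, Section~\ref{S:aut} limits their automorphisms, and
Sections~\ref{S:max} and~\ref{S:nonmax} produce automorphisms beyond
those limits. Sections~\ref{S:triple} and~\ref{S:zeta} treat the four
remaining cases. Section~\ref{S:lower} reproduces Howe's examples,
which we take over unchanged.

The use of Hermitian lattices with Torelli's theorem goes back to Serre
\cite{LS,Serre}, and both Zaytsev \cite{Zaytsev} and Howe exploit
automorphism groups read from tables. Further debts are noted where they
arise. We assume three bounds that predate Howe's theorem and from which
he also starts. No curve of genus at least $3$ has defect~$1$
\cite{Serre}. No genus-$4$ curve over a prime field with $3<q<10^4$ has
defect~$0$ if $4q-m^2\in\{3,4,8,11\}$ \cite[Thm.~1.1]{Zaytsev}.
Finally, $N_{11}(4)\ge33$ (see the `old' column of
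\cite[Table~1]{Howe}).

\section{Restrictions on the Jacobian}\label{S:jac}

For $q=49,79,89,97$ the upper bound is Serre's. Put $D=4q-m^2$. It
remains to exclude the defects $d$ in Table~\ref{T:cases}. From now on
$C$ is a genus-$4$ curve in one of these cases. It has
$N=q+1+4m-d$ points, polarized Jacobian $J$, and Frobenius
endomorphism~$\pi$. We let $E$ be an elliptic curve of trace $-m$.

\begin{table}[ht]
\begin{tabular}{|r|l||r|l|}
\hline
$D$&$q$ (defects)&$D$&$q$ (defects)\\
\hline
3 &13, 31, 43, 73 (2, 3)&16&29, 53 (0)\\
4 &17, 37 (2, 3)        &19&47 (0); 61 (0, 2)\\
8 &11 (2); 83 (2, 3)    &20&41 (0)\\
11&23 (2); 59 (2, 3)    &28&71 (0)\\
12&19 (0); 67 (0, 2)    &  &\\
\hline
\end{tabular}
\smallskip
\caption{The cases to be excluded.}\label{T:cases}
\end{table}

\begin{proposition}\label{P:weil}
Write the roots of the real Weil polynomial of $C$ as $z_i-m$. One of
the following holds.
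\begin{enumerate}
\item $d=0$ and $J\sim E^4$.
\item $d\in\{2,3\}$ and $J\sim E^3\times E'$, where $E'$ has trace $d-m$.
\item $d=2$, $q\in\{11,61\}$, and $\prod(z-z_i)=(z^2-z-1)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sum z_i=d$ and $z_i\ge-\theta$, where $\theta=2\sqrt q-m<1$.
If $d=0$, the inequality of the means for the numbers $1+z_i$ shows that
all $z_i$ vanish. Otherwise, suppose $k$ of the $z_i$ are positive and
$n$ are negative. The absolute value $\Pi$ of the product of these
$k+n$ numbers is an integer, and
\[ 1\le \Pi\le\theta^n\bigl((d+n\theta)/k\bigr)^k. \]
The real Weil polynomial of a Jacobian is never a product of two
nonconstant factors with resultant $\pm1$ \cite{Serre}, so $\Pi\ge2$
if $k+n<4$.

If $d=3$ then $\theta<0.37$, which leaves $(k,n)=(1,0)$ and $(2,0)$.
The latter gives $z^2(z-2)\cdot(z-1)$, with resultant $\pm1$.

If $d=2$ then $\theta<0.634$, which leaves $(1,0)$ and $(2,2)$. In the
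latter case the negative roots have product at least $1.634^{-2}$, so
they lie in $[-0.634,-0.59]$. Then $|z^2-z-1|$ is less than $0.07$ at
the negative roots and less than $7$ at the positive ones. Hence the
integer $\prod(z_i^2-z_i-1)$ is zero. Since $\Pi=1$ we get the
polynomial in~(3), and $\theta>0.618$ forces $q\in\{11,61\}$.
\end{proof}

Case (3) is postponed to Section~\ref{S:zeta}. The \emph{determinant}
of an abelian subvariety of $J$ is the square root of the degree of its
induced polarization. No proper nonzero subvariety has determinant~$1$,
because $J$ is indecomposable. In case~(2) we take $E'\subset J$, with
complement $P\sim E^3$. The group $P\cap E'$ is the kernel of both
induced polarizations, and comparing the actions of $\pi+\bar\pi$ shows
that $d$ kills it. So it equals $E'[d]$, and $P$ and $E'$ have
determinant~$d$.

\subsection{Hermitian lattices}
Let $\OO$ be the maximal order of $K=\QQ(\sqrt{-D})$, and let $R$ be the
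order of discriminant $-D$. By \cite{Deligne,Howe95}, the abelian
varieties isogenous to $E^n$ correspond to $R$-lattices $\Lambda$ of
rank~$n$. Polarizations correspond to positive definite Hermitian forms
$h$ for which $\Tr(h/\sqrt{\disc K})$ is integral on $\Lambda$, and
principal polarizations to those for which this alternating form is
self-dual. For $\OO$-lattices, integrality, duals and determinants are
the usual ones for $h$.

If $R=\OO$ in case (2), then $P$ gives a lattice $L$ of rank $3$ and
determinant $d$, with $L^*/L\cong E'[d]$. It has no unimodular summand,
and so no vector of norm~$1$. An automorphism of $L$ that is trivial on
$L^*/L$ extends to $J$ by the identity on~$E'$.

The \emph{mass} of a set of lattices is the sum of $1/\#\Aut$ over its
isometry classes. Let $\chi$ be the character of $K$, and let $s$ be the
number of ramified primes. Hashimoto and Koseki \cite{HK} (see also
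\cite{JZ}) show that a genus of unimodular $\OO$-lattices of rank $n$
has mass
\begin{equation}\label{E:mass}
2^{1-s}\prod_{j=1}^n\frac{|B_{j,\chi^j}|}{2j}\prod_{p\mid\disc K}\lambda_p,
\end{equation}
where $B_{j,\chi^j}$ is the ordinary Bernoulli number for even $j$. For
odd $n$, all $\lambda_p$ are~$1$. For even $n$ and odd $p$, we have
$\lambda_p=p^{n/2}\pm1$ according as the Hermitian space is hyperbolic
at $p$ or not. For even $n$ and $4\,\|\disc K$, we have
$\lambda_2=2^n-1$ for odd lattices and $\lambda_2=2$ for even ones.

We need the following facts about unimodular lattices. Here $I_n$ is the
standard lattice. The first four facts are well known
\cite{Feit,Hoffmann,Iyanaga,Schiemann}, and in each of them the lattices
described exhaust \eqref{E:mass}.
\begin{itemize}
\item[(L1)] The only lattice is $I_n$ for discriminant $-3$ and $n\le5$,
for $-4$ and $n\le3$, and for $-7$ and $n\le2$. For $-4$ and $n=4$ there
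is also $E_8$.
\item[(L2)] For $-7$ and $n=4$ there are three lattices. The first is
$I_4$. The second is the sum of $I_1$ and Klein's lattice, whose group
is $\pm\mathrm{GL}_3(\FF_2)$. The third is $\OO D_4+\bar\varpi\OO D_4^*$,
where $\varpi\bar\varpi=2$; its group is $W(F_4)$, of order $1152$.
\item[(L3)] For $-8$ and $-11$, every lattice of rank $3$ has a vector
of norm~$1$.
\item[(L4)] Let $\psi=(1+\sqrt{-D})/2$ for $D=11,19$, and
$\psi=\sqrt{-5}$ for $D=20$. Put
\[ U_0=\{(x,y)\in\OO^2: x\equiv\psi y \bmod 2\},\qquad
   h=(x\bar x+y\bar y)/2. \]
This is the only indecomposable binary lattice, except that for $D=20$
there are also two even ones. These contain $A_2$ and have dihedral
groups of order~$12$.
\item[(L5)] For $D=11,19$, an indecomposable lattice of rank $4$ has
more than $4$ automorphisms. For $D=20$ and $n=4$, the even genus has
mass $13/192$, and in each odd genus the indecomposable lattices have
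mass less than~$1/2$.
\end{itemize}
To check (L5), use $|B_{3,\chi}|=18,66,90$ for $D=11,19,20$. For $D=11$
the mass in rank $4$ is $61/1920$. For $D=19$ the masses in ranks
$1,\dots,4$ are $\frac12,\frac38,\frac{11}{48},\frac{1991}{5760}$.
Removing orthogonal sums leaves
$\frac12,\frac14,\frac1{12},\frac{43}{180}$, and $43/180<1/4$. For
$D=20$ the odd genera have masses $15/32$ and $65/128$. The second
contains $\OO\perp\OO\perp\pp\perp\pp$, where $\pp$ is the prime over
$2$ rescaled to be unimodular, and this lattice contributes $1/64$.

\section{Automorphisms of curves with many points}\label{S:aut}

Let $G$ be the geometric automorphism group of $C$. Since $q\ge11$, the
group is tame, and by Riemann--Hurwitz only $2$, $3$ and $5$ can divide
its order. Torelli's theorem gives $\Aut J=G$ if $C$ is hyperelliptic,
and $\Aut J=\{\pm1\}\times G$ otherwise. If $d=0$, then $G$ is defined
over $\FF_q$, because all endomorphisms of $J$ are. The same holds in
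case (2) for $D=8,11,19$, where $E$ and $E'$ have different CM fields.

An involution of $C$ has $10$, $6$ or $2$ fixed points, and its quotient
has genus $0$, $1$ or $2$ accordingly. Those of the second kind are
\emph{bielliptic}; see \cite{CD} for a full study. A bielliptic curve of
genus $4$ is not hyperelliptic, by Castelnuovo's inequality. We use the
word \emph{root} both for an elliptic subvariety of determinant $2$ and
for a vector of norm~$2$. Roots of $J$ correspond to bielliptic
involutions~$\iota$. The maps $-\iota$ are exactly the reflections of
order $2$ in $\Aut J$, since no quotient of $C$ has genus~$3$.

\begin{lemma}\label{L:basic}\leavevmode
\begin{enumerate}
\item The group $(\Aut J)/\{\pm1\}$ does not contain $(\ZZ/2)^3$. In
particular, $J$ does not have three orthogonal roots.
\item If $G$ is defined over $\FF_q$, $q\equiv2\bmod3$, and $3\nmid N$,
then $3\nmid\#G$ and $J$ has at most two roots.
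\item No abelian surface in $J$ has determinant $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $(\ZZ/2)^3$ does not act faithfully on $\PP^1$. A faithful
action on $C$ would make $2g-2=6$ divisible by~$4$.

(2) An automorphism of order $3$ would fix a rational point, and would
act on the tangent line there by a primitive cube root of unity in
$\FF_q$. So there is none. The product of two bielliptic involutions is
trivial on an abelian surface, so its quotient has genus at least $2$
and its order is at most $3$. Hence distinct roots are orthogonal, and
(1) applies.

(3) The push-forward of $C$ to the dual surface would have
self-intersection~$4$. It is a multiple of a curve of self-intersection
at least $2$, so the multiplicity is~$1$. Then $C$ would be birational
to a curve of arithmetic genus~$3$.
\end{proof}

\begin{proposition}\label{P:aut}\leavevmode
\begin{enumerate}
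\item If $d=0$ and $q\in\{41,47,61\}$, then $C$ is not hyperelliptic and
$5\nmid\#G$. For $q=47,61$ we also have $3\nmid\#G$.
\item If $d=0$, $q\in\{41,47,61,71\}$, and $C$ is not hyperelliptic,
then $4\nmid\#G$.
\item If $(q,d)=(61,2)$, then $L$ has no root.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Two commuting bielliptic involutions}\label{SS:two}
We show that $C$ has no such pair in the cases of parts (2) and~(3).
This proves (3), since there $E'$ is a root.

A curve with such a pair has the form
\[ y^2=(x-t)f(x),\qquad w^2=(x-t)g(x), \]
with $f,g$ binary cubics over $\FF_q$ and $t\in\PP^1(\FF_q)$. Howe uses
this family in \cite{Howe16} to construct curves with many points. The
third quotient is the genus-$2$ curve $H\colon v^2=fg$, and in our cases
$\Jac H\sim E^2$.

For $q=47,61$ there is one such $H$, by (L4). For $q=41$, the differences
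of the zeros of $f$ form a nondegenerate plane in $(\Jac H)[2]$ on which
$\pi$ acts nontrivially. The Weil pairing of $u$ and $\pi u$ is
$(-1)^{h(u,u)}$, so the lattice of $H$ is odd, and again $H$ is unique.
For $q=71$ there are at most three curves $H$, as we note at the start
of Section~\ref{SS:28}. Up to quadratic twist, the sextics are therefore
\[
\begin{array}{ll}
q=41:&(x^2-1)(x^4+4x^2+1),\ \text{equivalent to}\ x(x^2-6)(x^2-7);\\
q=47:&x^6+7x^4-9x^2-6;\\
q=61:&x^6+10x^4-11x^2-1;\\
q=71:&(x^2-1)(x^2-9)(x^2+3),\quad (x^2-12)(x^2+2)(x^2+9),\\
     &(x^2+1)(x^2+2)(x^2+4).
\end{array}
\]
Indeed, for each even sextic $F(x^2)$ listed, the curves $v^2=F(u)$ and
$v^2=uF(u)$ have the same trace $\pm m$. (The equations for $47$ and
$61$ appear in \cite{Howe}.)

Let $T(f)$ be the set of $t\in\PP^1(\FF_q)$ for which $y^2=(x-t)f$ has
trace $\pm m$. For $f=a_0x^3+a_1x^2+a_2x+a_3$, this curve has
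\begin{equation}\label{E:j}
j=\frac{256\bigl((a_1^2-3a_0a_2)t^2+(a_1a_2-9a_0a_3)t+a_2^2-3a_1a_3\bigr)^3}
       {(\disc f)\,f(t)^2}.
\end{equation}
The stabilizer of $f$ in $\mathrm{PGL}_2(\FF_q)$ has order $3$, $2$ or
$6$ according as $f$ has $0$, $1$ or $3$ rational zeros. The set $T(f)$
consists of one orbit of this group for each curve of trace $-m$ with
that many rational points of order~$2$. The $j$-invariants of the curves
of trace $-m$ are $12$ and $40$ for $q=41$, $39$ for $q=47$, and $8$ for
$q=61$. For $q=71$ they are $33$ (three points of order $2$) and $35$
(one point). So Table~\ref{T:pairs} is verified by substituting its
entries in~\eqref{E:j}.

\begin{table}[ht]
\small
\begin{tabular}{|r|l|l|l|l|}
\hline
$q$&$f$&$g$&$T(f)$&$T(g)$\\
\hline
41&$x^2-6$&$x(x^2-7)$&$\pm3,\pm10$&$\pm4,\pm14$\\
41&$x^2-7$&$x(x^2-6)$&$\pm12,\pm20$&$\pm2,\pm17$\\
47&$x^3+17x^2+7x+10$&$-f(-x)$&$7,12,30$&$17,35,40$\\
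61&$x^3+26x^2-23x+1$&$-f(-x)$&$8,33,35$&$26,28,53$\\
71&$(x-1)(x^2+3)$&$(x+1)(x^2-9)$&$21,25$&$8,29,30,34,66,\infty$\\
71&$(x-15)(x^2+2)$&$(x+15)(x^2+9)$&$37,63$&$24,48$\\
\hline
\end{tabular}
\smallskip
\caption{Factorizations into cubics. A quadratic stands for a cubic
with a zero at $\infty$.}\label{T:pairs}
\end{table}

The table contains all rational factorizations into cubics, up to
$x\mapsto-x$ and, in the fifth row, $x\mapsto3/x$. In every row $T(f)$
and $T(g)$ are disjoint, which excludes $d=0$. For $(q,d)=(61,2)$ we may
assume $t\in T(f)$, and then $y^2=(x-t)g$ has $j\in\{5,42,47\}$. But
$E'$ has trace $-13$, so its endomorphism ring has discriminant $-3$ or
$-75$, and $j(E')\in\{0,17,19\}$.

\subsection{Other groups of order $4$}
We prove part (2). Suppose $\sigma\in G$ has order~$4$. Since
$\sqrt{-1}\notin K$ and $C$ is not hyperelliptic, $\sigma^2$ has quotient
of genus~$2$. By Riemann--Hurwitz, $C/\langle\sigma\rangle$ has genus $1$,
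with two totally ramified points. The reflection of this curve that
exchanges the two points acts as $-1$ on the homology of their
complement. So it lifts, giving a dihedral group of order~$8$. Its four
lifts have $16$ fixed points in all. Two conjugate lifts are therefore
bielliptic, and they commute. This contradicts Section~\ref{SS:two}.

By Riemann--Hurwitz, the only case left is a Klein group whose
involutions all have quotients $H_i$ of genus~$2$. The full quotient is
an elliptic curve $E_0$ with rational branch points $P_1,P_2,P_3$. With
indices modulo $3$, the cover $H_i\to E_0$ is defined by a line bundle
$\mathcal{L}(Q_i)$, where $Q_i$ is rational and
\[ 2Q_i=P_{i+1}+P_{i+2},\qquad Q_1+Q_2=Q_3+P_3. \]
The points $A_i=P_{i+1}-Q_i$ are nonzero and have sum $0$. If $A_1=A_2$,
then the reflection about $P_3$ exchanges $H_1$ and $H_2$. This gives a
nonabelian group of order $8$, and so an element of order~$4$. Hence the
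$A_i$ are distinct up to sign.

Write $E_0$ as $y^2=(x-t_0)f(x)$ with origin over $t_0$, and put
$t_i=x(A_i)$. The second elliptic quotient of $H_i$ is a twist of
$y^2=(x-t_i)f$. So $t_0,\dots,t_3$ are four distinct elements of $T(f)$,
which excludes $q=47,61$. Up to a constant we may take $f=x^2-\delta$,
where
\[
\begin{array}{lll}
q=41:&\delta=3,&T(f)=\{\pm3,\pm5\};\\
q=71:&\delta=1,&T(f)=\{\pm2,\pm5,\pm24\}.
\end{array}
\]
Since the $A_i$ sum to zero, they lie on a curve $y=c(x-t_0)(x-r)$ with
$c,r\in\FF_q$. Thus
\begin{equation}\label{E:collinear}
(x-t_1)(x-t_2)(x-t_3)\equiv(x-t_0)(x-r)^2 \pmod{x^2-\delta}.
\end{equation}
For $q=41$ we have $(3-3^2)/(3-5^2)=4$, so \eqref{E:collinear} says
$(x-r)^2=4^{\pm1}(x+t_0)^2$ in the field $\FF_{41}[x]/(x^2-3)$. Taking
square roots and comparing coefficients of $x$ gives a contradiction.
For $q=71$ we may assume $t_0=2$. The three values $(t_i-2)(t_i^2-1)$
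have the same quadratic character, which forces
$\{t_1,t_2,t_3\}=\{\pm5,24\}$. At $x=-1$, \eqref{E:collinear} then reads
$32=-3(1+r)^2$. But $32$ is a square modulo $71$ and $-3$ is not.

\subsection{Automorphisms of prime order}\label{SS:five}
We prove part (1). For $q=41,47$ we have $N>2q+2$, so $C$ is not
hyperelliptic. For $q=61$ the order $77^4$ of $J(\FF_q)$ is prime
to~$30$, and $\pi^3=1$ on $J[2]$. If $C$ were hyperelliptic, its
Weierstrass points would form Frobenius orbits of sizes $1$ and $3$,
and two orbits would give a rational point of order $2$ on~$J$.

Let $q=61$, and let $\sigma$ have order $\ell\in\{3,5\}$. As $N=122$, it
fixes at least two rational points. Its quotient has genus $0$: for
$\ell=3$ the genus is even because $\sqrt{-3}\notin K$, and genus $2$
allows no fixed points. So the difference of the two points has order
$\ell$ in $J(\FF_q)$, which is impossible. For $q=47$,
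Lemma~\ref{L:basic}(2) excludes order~$3$.

A genus-$4$ curve with an automorphism of order $5$ is geometrically
$y^5=\prod_{j=1}^4\ell_j^{e_j}$, with $\ell_j$ linear and $(e_j)$ one of
\begin{equation}\label{E:five}
(1,1,1,2),\qquad(1,1,4,4),\qquad(1,2,3,4).
\end{equation}
For $q=41,47$ we have $5\mid N$, so no fixed point is rational. The first
type has a distinguished fixed point and the second is hyperelliptic, so
only the third can occur. For $q=41$ its fixed points are all rational,
since they have distinct rotation numbers in $\FF_{41}$.

That leaves $q=47$ and the third type. Let $P_j$ be the fixed points.
There are differentials $\omega_1,\dots,\omega_4$ with divisors
$\sum_j(4-(jk\bmod5))P_j$, for $k=1,\dots,4$. The four cubic monomials
below are in the ratio
$\ell_1\ell_2:\ell_3\ell_4:\ell_1\ell_3:\ell_2\ell_4$ up to constants.
So after scaling, the canonical model of $C$ is
\[ \omega_1\omega_4=\omega_2\omega_3,\qquad
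\omega_1^2\omega_3+\omega_4^2\omega_2
+c(\omega_2^2\omega_1+\omega_3^2\omega_4)=0. \]
The involution $\omega_k\leftrightarrow\omega_{5-k}$ has a quotient $H$
of genus~$2$. Put $\omega_2+\omega_3=1$, $u=\omega_1+\omega_4$ and
$p=\omega_1\omega_4$. Then $H$ is given by
\[ (u-c)^2(u^2-4p)(1-4p)=\bigl(u(u+c)-2p(1+cu)\bigr)^2. \]
The discriminant in $p$ is $16(u-c)^2$ times the sextic
$u^6-4cu^5+10cu^3-4cu+c^2$. A sextic $\sum\binom6kb_ku^{6-k}$ has the
invariants
\[ I=b_0b_6-6b_1b_5+15b_2b_4-10b_3^2,\qquad
   I'=\det(b_{i+j})_{0\le i,j\le3}. \]
Here $I=-25c^2/6$ and $I'=-275c^4/1296$, so $11I^2+900I'=0$. But $H$
must be the curve listed in Section~\ref{SS:two}, which has $I=18$,
$I'=-4$ and $11I^2+900I'=11$ in $\FF_{47}$. Proposition~\ref{P:aut} is
proved.\qed

\section{Hermitian lattices over maximal orders}\label{S:max}

Here we treat $D\in\{3,4,8,11,19,20\}$, except for $d=3$ with $D=8,11$.

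\subsection{Defect $0$}
If $D=19$, then $G$ is a $2$-group by Proposition~\ref{P:aut}(1), and
$\#G>2$ by (L5). This contradicts Proposition~\ref{P:aut}(2).

Let $D=20$, and let $\Lambda$ be the lattice of $J$. By
Proposition~\ref{P:aut}, neither $4$ nor $5$ divides $\#G$.

Suppose an element of order $3$ fixes a nonzero vector. Then $C$ is an
unramified cover of a genus-$2$ curve, with lattice $U$ say. The cover
corresponds to one of the four lines in $U/\mathfrak qU$, for a prime
$\mathfrak q$ over~$3$. If $U=U_0$, each line is preserved by the
reflection in one of $x=0$, $y=0$, $x=\pm y$. If $U$ is even, its group
of order $12$ has orbits of sizes $1$ and $3$ on the lines, as its normal
subgroup of order $3$ does. Either way the stabilizer of the cover has
order divisible by $4$ and lifts to $C$, a contradiction.

So every $\sigma$ of order $3$ satisfies $1+\sigma+\sigma^2=0$. Hence
$G$ does not contain $(\ZZ/3)^2$, and as $\mathrm{GL}_4(K)$ has no
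element of order $9$, we get $\#G\le6$. By (L5), $\Lambda$ is odd. Such
a $\sigma$ would make $h(x,x)=-\Tr h(x,\sigma x)$ even for all $x$.
Therefore $\#G\le2$. By (L5) again, $\#G=2$, and $\Lambda$ is the only
indecomposable lattice in its genus with four automorphisms. In
particular $\Lambda\cong(\pp\Lambda,h/2)$.

The involution in $G$ is not bielliptic, because multiplying by $\pp$
would change the ideal class of its rank-one eigenlattice. So it has two
fixed points. Its eigenlattices are then $(U,2h)$ and $(U',2h)$, with $U$
and $U'$ unimodular of rank $2$ and $U$ indecomposable. They are glued
along an isometry $U/2U\cong U'/2U'$, and so have the same parity. We
reach a contradiction by finding automorphisms of $U$ and $U'$ that agree
modulo $2$ and are not both scalar.
\begin{itemize}
\item If $U'$ is decomposable, change the sign of one summand.
\item If $U\cong U'\cong U_0$, use $(x,y)\mapsto(-y,x)$ on both. Modulo
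$2$ this map is the scalar $\sqrt{-5}$.
\item If both are even, the two copies of $A_2$ give two subgroups $S_3$
of $\mathrm{SL}_2(\OO/2)\cong S_4\times\ZZ/2$. Both are generated by
transvections $x\mapsto x+h(x,r)r$ with $r$ primitive. These
transvections form one conjugacy class, so they generate a proper
subgroup. As $6\cdot6>24$, the two groups $S_3$ meet nontrivially.
\end{itemize}

\subsection{Defect $2$}\label{SS:d2}
Let $D=3$. An integral lattice of determinant $2$ and rank $n\le4$ glues
with $\langle2\rangle$ to a unimodular lattice, which is $I_{n+1}$ by
(L1). It is therefore the complement of a root there, namely
$\langle1,\dots,1,2\rangle$. But $L$ has no vector of norm~$1$.

Let $D$ be even. Then $E'$ has a rational point of order $2$, and the
quotient $B$ of $P$ by this point is principally polarized. If $B$ were
decomposable, it would have a surface as a factor, and this would come
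from a surface of determinant at most $2$ in $P$. So $B$ is
indecomposable, by Lemma~\ref{L:basic}(3). For $D=4,8$ this contradicts
(L1) and (L3).

\begin{lemma}\label{L:root}
If $d=2$ and $D\in\{11,19\}$, then $L$ has a root.
\end{lemma}

\begin{proof}
Suppose not. Glue $L$ to a vector $r$ of norm $2$, to get a unimodular
lattice $M$ of rank~$4$. It is indecomposable because $L$ has no
unimodular summand. Any root other than $\pm r$ therefore spans an $A_2$
with $r$.

The complement of such an $A_2$ is a binary sublattice of $L$ of
determinant~$3$. Its minimum $\mu$ satisfies $3\le\mu\le\sqrt{3D/2}$,
since Hermite's constant $\gamma_4$ is $\sqrt2$. It has a Gram matrix
$\left[\begin{smallmatrix}\mu&\beta\\ \bar\beta&\nu\end{smallmatrix}\right]$
with $\beta\bar\beta=\mu\nu-3$, where $\beta$ may be changed modulo
$\mu$. For $\mu=3$ the possible classes of $\beta$ are represented by
elements of norm $0$ or~$3$. For $\mu=4$ the six classes are represented
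by the elements of norm $1$ or~$5$. For $\mu=5$, so that $D=19$, the four
classes are represented by the elements of norm~$7$. In every case we get
$\nu\le2$, a contradiction.

So $\pm r$ are the only roots of $M$. By (L5), the stabilizer of $r$ has
order greater than $2$, and it acts on $J$. Its only involution is
$-1_L$, since any other would give a reflection of $J$ with root in $L$.
As $L$ has rank $3$, the map $-1_L$ is not a square. So the stabilizer
has an element of order $3$, which makes $C$ an unramified cover of a
genus-$2$ curve. The hyperelliptic involution of that curve lifts to
three conjugate involutions with $18$ fixed points in all. Thus $J$ has
three roots, and two of them lie in $P$.
\end{proof}

For $D=19$ the lemma contradicts Proposition~\ref{P:aut}(3). For $D=11$,
let $r\in L$ be a root. Then $C$ has the form in Section~\ref{SS:two},
and the complement of $r$ in $L$ is $(U_0,2h)$. The $2$-torsion of the
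root lies in $\Jac H$, so $(r+u)/2\in L$ for some $u\in U_0$, necessarily
of odd norm. There are six classes of odd norm in $U_0/2U_0$. There are
also six pairs of vectors $\pm(x,y)$ of norm $3$, with
$(x\bar x,y\bar y)=(1,5),(3,3),(5,1)$, and they are incongruent because
$U_0$ has minimum~$2$. So we may take $u$ of norm $3$. Then $E'$, $r$ and
$(r+u)/2$ are three roots. Since $(q,N)$ is $(23,58)$ or $(59,118)$, this
contradicts Lemma~\ref{L:basic}(2).

\subsection{Defect $3$}
If $D=4$, then $L$ glues with $\langle3\rangle$ to an odd unimodular
lattice, which is $I_4$. A vector of norm $3$ in $I_4$ has a zero
coordinate, so $L$ has a vector of norm~$1$, a contradiction.

If $D=3$, a submodule of order $3$ in $L^*/L$ gives an embedding
$L\subset I_3$. As $L$ has no vector of norm $1$, we may assume
$L=\{x:\sum x_i\equiv0\bmod\sqrt{-3}\}$. Then $\sqrt{-3}\,L^*\subset L$,
so multiplication by a primitive cube root of unity extends to $J$. This
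makes $C$ a cyclic triple cover of an elliptic curve, with only one
nontrivial eigenvalue on differentials. But the Chevalley--Weil formula
gives the two nontrivial eigenvalues multiplicities $1$ and~$2$.

\section{Hermitian lattices over orders of conductor $2$}\label{S:nonmax}

Now let $D\in\{12,16,28\}$, so that $R=\ZZ+2\OO$. For a self-dual
$R$-lattice $\Lambda$, put $\Lambda^+=\OO\Lambda$, and let $\Lambda^-$ be
its dual. Then $2\Lambda^+\subset\Lambda^-\subset\Lambda\subset\Lambda^+$.
The last two inclusions have the same index $2^k$, so
$\Lambda^+/\Lambda^-\cong(\OO/2)^k$.

\subsection{The case $D=12$}
Let $\Lambda$ be indecomposable of rank $n\in\{3,4\}$, so that
$\Lambda^-$ has no vector of norm~$1$. The integral lattices $\Lambda^-$
and $(\Lambda^+,2h)$ have determinants $2^k$ and $2^{n-k}$. If either
determinant is at most $2$, then both lattices are diagonal, by (L1) and
Section~\ref{SS:d2}. In that case
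$\Lambda^-=2\Lambda^+=\langle2,\dots,2\rangle$. Otherwise $n=4$ and
$k=2$. An isotropic line in $\Lambda^+/\Lambda^-$ then embeds $\Lambda^-$
in $I_4$ as $\{x:\sum x_i\equiv0\bmod2\}$, which contains $e_1\pm e_2$
and $e_3\pm e_4$. In both cases $\Lambda^-$ has $n$ orthogonal roots.

For $d=0$ this contradicts Lemma~\ref{L:basic}(1). For $d=2$, let
$\Lambda$ belong to the threefold $B$ of Section~\ref{SS:d2}. The lattice
of $P$ is an $R$-submodule of index $2$, so it contains
$2\Lambda^+=\Lambda^-$, and we get the same contradiction.

\subsection{The case $D=16$}
For $D=16$ or $28$, choose $\varpi\in\OO$ of norm~$2$. The $\OO$-lattice
$\Lambda_0=\Lambda^-+\varpi\Lambda^+$ is integral and contains
$\Lambda^-$ with index $2^k$, so it is unimodular. We have
$2\Lambda_0\subset\varpi\Lambda\subset\Lambda_0$ and
$\Lambda\cong(\varpi\Lambda,h/2)$. Thus, as in \cite[\S5]{Howe},
$\Lambda$ is described by a maximal isotropic subgroup
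$\Gamma=\varpi\Lambda/2\Lambda_0$ of $\Lambda_0/2\Lambda_0$. Any
automorphism of $\Lambda_0$ that preserves $\Gamma$ acts on $\Lambda$.
When $\Lambda$ belongs to $J$, sign changes and Lemma~\ref{L:basic}(1)
show that $\Lambda_0\ne I_4$.

So for $D=16$ we have $\Lambda_0=E_8$. A root $r$ of $E_8$ gives a root
of $J$ whenever $\Gamma$ contains $r$ or $\varpi r$. Each nonzero class
of $E_8/\varpi E_8$ contains $16$ roots, lying on four $K$-lines. So if
$\Gamma$ meets $\varpi E_8/2E_8$ nontrivially, then $J$ has four roots.
Otherwise $\Gamma\cong E_8/\varpi E_8$. As $\operatorname{Im}h$ is even
on $\Gamma$, the quadratic form $h(x,x)/2$ is then nondegenerate on
$\Gamma\cong\FF_2^4$, and takes the value $1$ at least six times. Every
such class contains a root of $E_8$, so $J$ has six roots. Since $(q,N)$
is $(29,70)$ or $(53,110)$, both outcomes contradict
Lemma~\ref{L:basic}(2).

\subsection{The case $D=28$}\label{SS:28}
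Here $2$ splits, and $\Lambda_0/2\Lambda_0=V\oplus V^*$ with
$V=\Lambda_0/\bar\varpi\Lambda_0$. The group $\Gamma$ surjects onto $V$,
because $\OO\varpi\Lambda\supset\varpi\Lambda_0$. So $\Gamma$ is the
graph of a symmetric bilinear form $S$ on $V$. In rank $2$ we have
$\Lambda_0=I_2$, and there are three nondiagonal forms $S$ up to
exchanging the coordinates. This is the count used in
Section~\ref{SS:two}.

Now let $\Lambda$ belong to $J$. To contradict
Proposition~\ref{P:aut}(2), we show that $4\mid\#G$ and that $C$ is not
hyperelliptic. By (L2) there are two cases.

Suppose $\Lambda_0$ is the sum of $\OO e$ and Klein's lattice. The
conditions $S(w,w)=S(w,e)=0$ are linear, so they have a nonzero solution
$w$ in the reduction of Klein's lattice. Let $\phi=S(w,\cdot)$ if this is
nonzero, and otherwise let $\phi\ne0$ be any functional that kills $w$
and $e$. Then $x\mapsto x+\phi(x)w$ is an involution in
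$\mathrm{GL}_3(\FF_2)$ that preserves $S$. The reflection in $e$ also
acts on $J$. So $C$ is bielliptic and $4\mid\#G$.

In the other case $V=D_4/2D_4$. The group $W(F_4)/\{\pm1\}$ acts
faithfully on $V$ and preserves the plane $W=2D_4^*/2D_4$. Having order
$576$, it is the full stabilizer of $W$. If $S|_W=0$, then $S$ is
preserved by every $1+\nu$ with $\nu\colon V/W\to W$ and $S(\nu x,y)$
symmetric. If a nonzero $w\in W$ lies in the radical of $S$, then $S$ is
preserved by all transvections with center~$w$. Both give a group
$(\ZZ/2)^3$, so neither occurs.

We now find a Klein group preserving $S$ and $W$. If $S|_W$ is
nondegenerate, then $V=W\perp W^\perp$, and every symmetric form on
$\FF_2^2$ is preserved by some involution. Otherwise let $w$ span the
radical of $S|_W$, choose $u\ne0,w$ with $S(u,u)=S(u,w)=0$, and use
\[ x\mapsto x+S(x,w)w,\qquad x\mapsto x+S(x,w)u+S(x,u)w. \]
Suppose $C$ were hyperelliptic. The Klein group cannot act freely on the
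ten branch points, so one of its elements lifts to $g\in W(F_4)$ with
$g^2=-1$. Then $(1+g)D_4$ has index $4$ and all its norms are divisible
by $4$, so it equals $2D_4^*$. Thus $g=1+\nu$ on $V$, where $\nu$ has
image and kernel $W$. For $w\in W$ we get
$S(\nu x,w)=S(gx,gw)-S(x,w)=0$. So $S|_W=0$, which we have excluded.

\section{Triple covers of elliptic curves}\label{S:triple}

\begin{proposition}\label{P:triple}
No genus-$4$ curve over $\FF_{59}$ or $\FF_{83}$ has defect $3$.
\end{proposition}

We will place such a curve in an explicit family of curves on
$(1,3)$-polarized abelian surfaces. Let $\EE_a$ be the plane cubic
\[ X_0X_1X_2=1,\qquad X_0+X_1+X_2=a. \]
For $a^3\ne27$ it is elliptic, with $j=a^3(a^3-24)^3/(a^3-27)$. The
cyclic shift $\sigma$ is a translation of order $3$, and $a^3$ classifies
the pair $(\EE_a,\langle\sigma\rangle)$. Let
$\Ct_{abc}\subset\EE_a\times\EE_b$ be the curve
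\[ X_0Y_0+X_1Y_1+X_2Y_2=c, \]
and put $C_{abc}=\Ct_{abc}/\langle\sigma\rangle$. When it is smooth,
$C_{abc}$ has genus $4$, and a transposition of the indices induces a
bielliptic involution~$\iota$. The formula $Z_i=X_iY_i$ gives an
equivariant map $\Ct_{abc}\to\EE_c$.

\begin{lemma}\label{L:eta}
In characteristic other than $2$ and $3$, suppose that $\EE_a$, $\EE_b$
and $\Ct_{abc}$ are smooth. Then $\EE_c$ is smooth, and $\Jac C_{abc}$ is
geometrically isogenous to
$\EE_a\times\EE_b\times\EE_c\times(C_{abc}/\iota)$. The last factor has
the $j$-invariant of $y^2=(x-\eta)(2x^3-cx^2+1)$, where
\[ \eta=\frac2{27}\left(\frac{(a^3-27)(b^3-27)}{(ab-3c)^2}-(ab-3c)\right)
   -\frac c6. \]
\end{lemma}

\begin{proof}[Proof of Proposition~\textup{\ref{P:triple}}]
The prime $3$ splits in $K$, so $L$ lies in two unimodular lattices, whose
sum is $L^*$. By (L3) they contain vectors $e,e'$ of norm $1$, and these
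generate $L^*/L$. They are not proportional, or else $L$ would have a
unimodular summand. Since $L^*$ is not integral, $h(e,e')\notin\OO$, but
a prime over $3$ multiplies it into $\OO$. So $|h(e,e')|^2\ge1/3$, and
the complement of $e,e'$ in $L$ has determinant at most $3(1-1/3)=2$. It
is a root, and we let $\iota$ be its involution.

The line through $e$ gives a copy of $E$ in $J$ of determinant $3$, which
shares a subgroup $\Sigma$ of order $3$ with $E'$. So $C$ has maps of
degree $3$ to $E$ and $E'$. The unramified cover $\Ct\to C$ defined by
$\Sigma$ is pulled back from isogenies $\widetilde E\to E$ and
$\widetilde E'\to E'$. As $E$ and $E'$ are not geometrically isogenous,
$\Ct$ maps birationally onto a divisor in
$\widetilde E\times\widetilde E'$ of class
$\mathcal M\boxtimes\mathcal M'$, with both bundles of degree~$3$. This
divisor has arithmetic genus $10$, which is the genus of $\Ct$, so it is
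smooth.

Work over $\overline{\FF}_q$. The involution $\iota$ acts as $-1$ on $E$
and $E'$. Its lifts and the deck group therefore form a group $S_3$ that
acts on $(\widetilde E,\mathcal M)$ and $(\widetilde E',\mathcal M')$.
Each of the three involutions fixes one flex $O_i$ of the plane cubic
$\widetilde E$. Choose functions $X_i$ with divisors
$2O_i-O_{i+1}-O_{i+2}$ that are permuted by $S_3$ and have product~$1$.
They are unique up to a common cube root of unity, and they identify
$\widetilde E$ with some $\EE_a$. Likewise $\widetilde E'=\EE_b$. The
equation of $\Ct$ is an eigenvector for $S_3$. So it is either a
combination of $1$ and $\sum X_iY_i$, or it is
$\sum X_i(Y_{i+1}-Y_{i+2})$. The latter would give $\iota$ at least nine
fixed points. Hence $C=C_{abc}$ for some $c$.

The construction is canonical, so the map $C\to\EE_c/\langle\sigma\rangle$
descends to $\FF_q$. By Lemma~\ref{L:eta} its target is isogenous to $E$,
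and hence isomorphic to $E$, as $K$ has class number~$1$. Now $E$ has two
rational subgroups of order $3$, with different Galois characters. The
covers $\EE_a$ and $\EE_c$ of $E$ both correspond to the one with the
character of $\Sigma$, so $c^3=a^3$. Exchanging $e$ and $e'$ exchanges
the two subgroups, so we may choose either one. The curves $\EE_{14}$
over $\FF_{59}$ and $\EE_{-11}$ over $\FF_{83}$ have the $j$-invariant of
$E$, namely $36$ and $32$. We may therefore scale $X$ and $Y$ so that
$c=a=14$ or $c=a=-11$, respectively. This scaling is unique, so
$b\in\FF_q$.

With $c=a$, the formula for $\eta$ becomes
\begin{equation}\label{E:b}
b^2+3b+9-a^3=\tfrac14a^2(a-2\eta)(b-3).
\end{equation}
Since $C/\iota\cong E$, the number $\eta$ lies in the set
$T(2x^3-ax^2+1)$ of Section~\ref{SS:two}.

For $q=59$ this set is $\{7,23,37\}$. The discriminants of \eqref{E:b}
are then $34$, $32$ and $13$, and none is a square modulo~$59$.

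For $q=83$ the set is $\{36,71\}$. Then $b\in\{11,-14,22,-26\}$, and
$j(\EE_b)\in\{6,15,0,5\}$. But $\widetilde E'$ has trace $-15$ and
discriminant $-107$, so its $j$-invariant is $36$, $46$ or~$75$.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{L:eta}}]
We determine the Legendre parameter of $C_{abc}/\iota$ from the locus
where the curve degenerates.

Assume $a^3,b^3\ne27$. Over a pole of $X$ the equation of $\Ct_{abc}$
becomes $Y_i=Y_j$, with three distinct solutions, and similarly over a
pole of $Y$. So the curve is smooth there. A finite point is singular
exactly when $(Z_i)$ is an affine function of $(X_i)$ and also of
$(Y_i)$. This holds if the $Z_i$ are all equal, which happens at some
point exactly when $c^3=27$. At any other singular point the $X_i$
satisfy a quadratic equation. Then, up to order, $X=(x^{-2},x,x)$ and
$Y=(y^{-2},y,y)$, so that
\begin{equation}\label{E:sing}
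a=2x+x^{-2},\qquad b=2y+y^{-2},\qquad c=2z+z^{-2},\qquad z=xy.
\end{equation}
At such a point $a^3-27=(x^3-1)^2(8x^3+1)/x^6$, likewise for $b$, and
$ab-3c=-2(x^3-1)(y^3-1)/z^2$. Substituting gives $\eta=z$.

The remaining assertions specialize from the generic member of the family
over $\ZZ[1/6]$, so let $a,b,c$ be indeterminates over $\CC$. Then
$\EE_a,\EE_b,\EE_c$ are pairwise nonisogenous and $\iota$ acts on them as
$-1$, which gives the isogeny. The first two factors have determinant $3$
in the Jacobian, so the surface spanned by the last two has odd
determinant. The factor $E_0=\Jac(C_{abc}/\iota)$ has determinant $2$, so
it shares its $2$-torsion with the third factor. The Galois group of
$\EE_c[2]$ is $S_3$, acting on the zeros $\eta_1,\eta_2,\eta_3$ of
$2x^3-cx^2+1$. The same is therefore true of $E_0[2]$.

Let $k=\CC(\eta_1,\eta_2,\eta_3)$. Write the Legendre parameter of $E_0$
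as $-M_1/M_2$, where $M_1,M_2,M_3\in k[a,b]$ are pairwise coprime with
sum $0$. The group $S_3$ permutes the divisors of the $M_i$ as it
permutes the $\eta_i$. These divisors are poles of $j(E_0)$. So each
component lies in $(a^3-27)(b^3-27)=0$, or is one of the three curves
given by \eqref{E:sing} with $z=\eta_i$. The $i$th of these curves is a
quartic. Its equation is thus $(ab-3c)^2(\eta-\eta_i)$, a polynomial of
degree $4$ that vanishes on it. Coprimality and symmetry now force
\[ M_i=\kappa_i\bigl((ab-3c)^2(\eta-\eta_i)\bigr)^n,\qquad\kappa_i\in k^*. \]
For $n\ge2$ the three powers $(\eta-\eta_i)^n$ are linearly independent,
so $n\le1$.

To see that $n\ne0$, take a general point \eqref{E:sing}. In the local
coordinates $u=\log(X_1/X_2)$ and $v=\log(Y_1/Y_2)$, the quadratic part of
the equation of the curve is proportional to
\[ \frac{(u+v)^2}{1-z^{-3}}-\frac{u^2}{1-x^{-3}}-\frac{v^2}{1-y^{-3}}, \]
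which is nondegenerate. So $\Ct_{abc}$ has just one $\sigma$-orbit of
three nodes. It is irreducible, since it contains no fiber and any other
decomposition would create at least four nodes. As $\iota$ acts by
$(u,v)\mapsto(-u,-v)$, the quotient by $\iota$ is also irreducible and
nodal, and $j(E_0)$ has a pole.

Hence $n=1$. The relation $\sum M_i=0$ makes $\kappa_i$ proportional to
$\eta_{i+1}-\eta_{i+2}$, so $-M_1/M_2$ is a cross-ratio of
$\eta,\eta_1,\eta_2,\eta_3$.
\end{proof}

\section{Complex multiplication by $\ZZ[\zeta_5]$}\label{S:zeta}

It remains to exclude case (3) of Proposition~\ref{P:weil}. Howe
\cite[Remark~6.3]{Howe} observes that such a curve has an automorphism of
order $5$, and enumerates the resulting Kummer covers. It is enough to
look at differentials.

The ring $\ZZ[\pi+\bar\pi]$ is the maximal order of $\QQ(\sqrt5)$. The
element $(\pi-\bar\pi)^2$ is $(-25+11\sqrt5)/2$ for $q=11$ and
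$(-65+29\sqrt5)/2$ for $q=61$. Both are totally negative of norm $5$, so
each is $(\zeta_5-\bar\zeta_5)^2$ times the square of a unit. Hence
$\ZZ[\pi,\bar\pi]=\ZZ[\zeta_5]$, and by Torelli's theorem $\zeta_5$ comes
from an automorphism of $C$.

Frobenius kills differentials, so $\ZZ[\zeta_5]$ acts on them through
$\ZZ[\zeta_5]/(\pi)$. This ring has order $q^2$, so $\zeta_5$ has at most
two distinct eigenvalues. But for the three types in \eqref{E:five}, the
Chevalley--Weil formula gives the multiplicities $(0,1,1,2)$, $(1,1,1,1)$
and $(1,1,1,1)$. This contradiction finishes the proof of the upper
bounds.

\section{Curves attaining the lower bounds}\label{S:lower}

Table~\ref{T:lower} lists the curves found by Howe, with his point counts
\cite[\S7]{Howe}. Each count can be confirmed by substituting the $q$
values of $x$. For example, when $q=13$ both right-hand sides are nonzero
squares for $x=0,2,4,5,6,7,10,11,12$, and one of them is a nonsquare for
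every other $x$. With the two points at infinity this gives
$4\cdot9+2=38$ points. These curves complete the proof of
Theorem~\ref{T:main}.

\begin{table}[ht]
\begin{tabular}{|r|r|l|l|}
\hline
$q$&$N$&$y^2$&Second equation\\
\hline
13&38 &$x^3+4$              &$z^2=x^3+x^2-4x-3$\\
17&46 &$x^3+x+8$            &$z^2=x^3-5x^2-2x-8$\\
19&48 &$x^3+8$              &$z^2=x^3-9x^2-5$\\
23&57 &$x^3-6x^2-3x-7$      &$z^2=xy+2x^3-11x^2+7x+1$\\
29&67 &$x^3-3x+18$          &$z^2=y+7x^3+6x^2+2x-10$\\
31&72 &$x^3+x+10$           &$z^2=x^3+7x^2-13x-13$\\
37&82 &$x^3+2x$             &$z^2=x^3+x^2-10x-13$\\
41&88 &$x^3+6x+5$           &$z^2=3x^3-17x^2-11x$\\
43&92 &$x^3+2x+1$           &$z^2=x^3-6x^2+11x$\\
47&98 &$x^5-6x^3+8x^2-5x+12$&$z^2=y+6x^3+6x^2-x-3$\\
49&102&$x^3+x$              &$z^2=x^3+x^2+x+4$\\
53&108&$x^3+4x+10$          &$z^2=x^3+12x^2+17x+9$\\
59&116&$x^3+2x+22$          &$z^2=2x^3+x^2-x+9$\\
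61&118&$x^3+4$              &$z^2=x^3+23x^2+25x+36$\\
67&129&$x^3+25$             &$z^2=xy-8x^3-27x+4$\\
71&134&$x^3+x+9$            &$z^2=x^3+9x^2+24x-9$\\
73&138&$x^3+3x+11$          &$z^2=x^3+34x^2+18x+40$\\
79&148&$x^3+x+6$            &$z^3=y+33x+2$\\
83&152&$x^3+2x+19$          &$z^2=x^3+38x^2-6x+39$\\
89&160&$x^3+3x$             &$z^2=x^3+13x^2-22x+28$\\
97&174&$x^3+5x+26$          &$z^3=y+37x+16$\\
\hline
\end{tabular}
\smallskip
\caption{Howe's examples.}\label{T:lower}
\end{table}

\begin{thebibliography}{99}

\bibitem{CD} G. Casnati and A. Del Centina, \emph{The rationality of the
moduli spaces of bielliptic curves of genus $4$ with more bielliptic
structures}, J. London Math. Soc. \textbf{71} (2005).

\bibitem{Deligne} P. Deligne, \emph{Vari\'et\'es ab\'eliennes ordinaires
sur un corps fini}, Invent. Math. \textbf{8} (1969), 238--243.

\bibitem{Feit} W. Feit, \emph{Some lattices over $\QQ(\sqrt{-3})$},
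J. Algebra \textbf{52} (1978), 248--263.

\bibitem{HK} K. Hashimoto and H. Koseki, \emph{Class numbers of positive
definite binary and ternary unimodular Hermitian forms}, T\^ohoku Math.
J. \textbf{41} (1989), 171--216.

\bibitem{Hoffmann} D. W. Hoffmann, \emph{On positive definite Hermitian
forms}, Manuscripta Math. \textbf{71} (1991), 399--429.

\bibitem{Howe95} E. W. Howe, \emph{Principally polarized ordinary abelian
varieties over finite fields}, Trans. Amer. Math. Soc. \textbf{347}
(1995), 2361--2401.

\bibitem{Howe} E. W. Howe, \emph{New bounds on the maximum number of
points on genus-$4$ curves over small finite fields}, arXiv:1108.5393.

\bibitem{Howe16} E. W. Howe, \emph{Quickly constructing curves of genus
$4$ with many points}, arXiv:1506.04478.

\bibitem{HL} E. W. Howe and K. E. Lauter, \emph{New methods for bounding
the number of points on curves over finite fields}, arXiv:1202.6308.

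\bibitem{Iyanaga} K. Iyanaga, \emph{Class numbers of definite Hermitian
forms}, J. Math. Soc. Japan \textbf{21} (1969), 359--374.

\bibitem{JZ} M. J\"urgens and M. C. Zimmermann, \emph{Steinitz classes
and partial genera of unimodular lattices over imaginary-quadratic
fields}, arXiv:1512.03297.

\bibitem{KNRR} M. Kirschmer, F. Narbonne, C. Ritzenthaler, and D. Robert,
\emph{Spanning the isogeny class of a power of an elliptic curve},
arXiv:2004.08315.

\bibitem{LS} K. Lauter, with an appendix by J-P. Serre, \emph{The maximum
or minimum number of rational points on curves of genus three over finite
fields}, arXiv:math/0104086.

\bibitem{Schiemann} A. Schiemann, \emph{Classification of Hermitian forms
with the neighbour method}, J. Symbolic Comput. \textbf{26} (1998),
487--508.

\bibitem{Serre} J-P. Serre, \emph{Rational points on curves over finite
fields}, Documents Math\'ematiques 18, Soc. Math. France, 2020.

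\bibitem{Zaytsev} A. Zaytsev, \emph{Optimal curves of low genus over
finite fields}, arXiv:0706.4203.

\end{thebibliography}

\end{document}
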